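\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Muk}{\mathsf{Muk}}
\newcommand{\bone}{\mathbf{1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Op}{Op}
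\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[A short proof of the holomorphic anomaly equation]
{A short proof of the holomorphic anomaly equation\\ for B-model categorical enumerative invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Tu proved that the categorical enumerative invariants of a miniversal family of Calabi-Yau $3$-folds satisfy the holomorphic anomaly equation. We give a shorter proof. The string vertices twist the differential of the Koszul resolution of the Fock module, and the Getzler connection lifts to the twisted resolution because the obstruction lies in a vanishing homology group of $M_{g,n}$. It follows that the annihilator of the potential is flat. The string, dilaton, divisor and anomaly equations all come from this one statement.
\end{abstract}

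\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Costello~\cite{Cos2} attached a potential of Gromov-Witten type to a Calabi-Yau category with a splitting of its Hodge filtration. Its coefficients, made computable in~\cite{CCT,CT}, are called categorical enumerative invariants (CEI). Shen and Tu~\cite{ST} showed that for Calabi-Yau $3$-folds they obey the holomorphic anomaly equation of Bershadsky-Cecotti-Ooguri-Vafa~\cite{BCOV}. In this paper we reprove their theorem by a single obstruction argument. We work over $\bbC$.

\subsection{The B-model invariants}
Let $\fX\to M$ be a smooth projective family of simply connected Calabi-Yau $3$-folds over a smooth base. Let $\bbL$ be the line bundle of holomorphic volume forms on the fibers, and let $\Omega$ be a local holomorphic generator of $\bbL$. Equip the derived category of each fiber with the Calabi-Yau structure $\Omega$ and with the Blanc-To\"en splitting, which corresponds to the Hodge decomposition. The CEI are then smooth functions
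\[\langle \alpha_1\psi^{k_1},\dots,\alpha_n\psi^{k_n}\rangle_g,\qquad n\ge1,\quad 2g-2+n>0,\]
where the $\alpha_i$ are smooth families of Hochschild classes. For $g\ge2$ put
\[F_g:=\frac{\langle\psi\Omega\rangle_g}{2g-2},\qquad F_g^{\fX/M}:=F_g\,\Omega^{2g-2}\in C^\infty(\bbL^{2g-2}).\]
The section $F_g^{\fX/M}$ does not depend on $\Omega$.

\subsection{The holomorphic anomaly equation}
With respect to the Hodge decomposition $\cH^3=\bigoplus\cH^{p,q}$ of the middle cohomology, the Gauss-Manin connection is $D+\overline D+C+\Cb$. Here $D$ and $\overline D$ preserve the summands, the $(1,0)$-form $C$ lowers $p$ by one, and the $(0,1)$-form $\Cb$ raises $p$ by one.

Assume that the family is miniversal, that is, its Kodaira-Spencer map is an isomorphism. In local coordinates $t_j$, the classes $f_j:=C_j\Omega$ then form a frame of $\cH^{2,1}$. The isomorphism $T_M\otimes\bbL\cong\cH^{2,1}$, $\partial_j\otimes\Omega\mapsto f_j$, extends $D$ to all tensors on $M$ with values in powers of $\bbL$. Raising an index with the Mukai pairing, write
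\begin{equation}\label{eq:Cbar}
\Cb_{\bar i}(y)=\sum_{j,k}\Cb_{\bar i}^{jk}\,\langle y,f_k\rangle_\Muk\, f_j\qquad(y\in\cH^{1,2}).
\end{equation}
We regard $\Cb$ as the tensor $\sum\Cb^{jk}_{\bar i}\,d\bar t_i\otimes\partial_j\otimes\partial_k\otimes\Omega^2$, and we denote the contraction of $T_M^{\otimes 2}$ with its dual by $\diamond$. In genus one, $DF_1^{\fX/M}$ stands for $\sum_j\langle f_j\rangle_1\,dt_j$.

\begin{Theorem}[{Shen-Tu~\cite[Theorem 1.1]{ST}}]\label{thm:main}
For a miniversal family and every $g\ge2$,
\[\db F_g^{\fX/M}=\frac12\,\Cb\diamond\Big(\sum_{r=1}^{g-1}DF_r^{\fX/M}\otimes DF_{g-r}^{\fX/M}+DDF_{g-1}^{\fX/M}\Big).\]
\end{Theorem}

\subsection{Flatness of the annihilator}
The CEI are the coefficients of $\log Z$, where $Z$ is a vector in the Fock module over the Weyl algebra of periodic cyclic homology $(HP,\omega)$. A formal variable $\lambda$ records $2g-2+n$. Let $\nabla$ be either the Getzler connection along a vector field or the operator $\psi^{-1}$. The heart of the paper is the following statement, made precise in Theorem~\ref{thm:flat}.

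\begin{Theorem}\label{thm:intro-flat}
The derivation $v\mapsto\lambda\nabla v+\omega(\psi\nabla\Omega,v)$ of the Weyl algebra preserves the annihilator of $Z$.
\end{Theorem}

The choice $\nabla=\psi^{-1}$ gives the string equation, and rescaling $\Omega$ gives the dilaton equation. Vector fields of type $(1,0)$ give the divisor equation, and those of type $(0,1)$ give the anomaly.

\subsection{The method and earlier work}
The proof in~\cite{ST} establishes two recursions for the string vertices, one of them through commutator computations with ribbon graphs. It then carries these recursions through the $L_\infty$ morphism defined by the splitting, using partially directed graphs and pseudo-isotopies, and finally applies Givental's formula. We need none of these steps.

We read the string vertices as the differential of a dg module $K$ over the chain-level Weyl algebra. We extend this differential over an odd parameter in the obvious way and ask whether its square can be corrected to zero. By the Bianchi identity the square is a cocycle, so we only have to know its degree and its leading term. The resulting statement about annihilators passes directly to homology, and the splitting is used only there.

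Several ingredients are borrowed. From~\cite{ST} we take the graphs with an unframed vertex $Q$, the description of $\nabla$ and of derivatives of graph operations by such graphs, and the device of an odd parameter with a corrected pairing. The correction is Sheridan's homotopy~\cite{She}. Surfaces with one special puncture were used by Sen and Zwiebach~\cite{SZ} to prove background independence. Deforming the Fock module by string vertices, and exploiting the vanishing of the top homology of $M_{g,n}$, are ideas of Costello~\cite{Cos2}. The string vertices with inputs come from the Koszul construction of~\cite{CCT}. Testing graph identities on a generic algebra goes back to Kontsevich~\cite{Kon}; see also~\cite{Wah}.

Theorem~\ref{thm:intro-flat} is a form of Witten's background independence~\cite{Wit}, conjectured for CEI in~\cite{Cos2}. The closest result is due to Tu~\cite{Tu2}, who proves flatness of the annihilator in the Weyl algebra of $H^3$ as a consequence of the equations of~\cite{ST}. We argue in the opposite direction.

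\subsection*{Organization of the paper}
Section~\ref{sec:cei} recalls the definition of CEI and constructs $K$. Section~\ref{sec:flat} proves Theorem~\ref{thm:intro-flat}. Section~\ref{sec:eq} turns it into an equation for CEI, and Section~\ref{sec:hae} deduces Theorem~\ref{thm:main}. Apart from Getzler's formula, what we quote is the construction of the objects in Theorem~\ref{thm:main}; it is stated in Sections~\ref{ss:graphs}, \ref{ss:def} and~\ref{ss:family}.

\subsection*{AI disclosure} This paper was written by an AI system.

\section{CEI and the Koszul resolution}\label{sec:cei}

Formulas are written for even elements, and the remaining signs follow the Koszul rule.

\subsection{Black-and-white graphs}\label{ss:graphs}
Let $R$ be a commutative dg algebra. A \emph{cyclic algebra} over $R$ will mean a strictly unital cyclic $A_\infty$-algebra $A=R\otimes A_0$ of dimension $3$ with the following properties: $A_0$ is a finite dimensional graded vector space, the unit $\bone$ and the pairing come from $A_0$, and $m_1$ is the differential $d_R$ of $R$. We allow $d_R\neq0$ only for the sake of Lemma~\ref{lem:faithful}. Let $L=C_\bullet(A)[3]$ be the shifted reduced Hochschild complex, with differential $b$. Define $\tr:L\to R$ by $\tr(a_0)=\langle\bone,a_0\rangle$, and by zero on longer words.

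A \emph{graph of type $(g,k,l)$} is a connected oriented ribbon graph of genus $g$ with $k\ge1$ numbered boundary cycles and $l$ numbered white vertices. Each boundary cycle carries one input leaf. Each white vertex has a marked half-edge, which may be an extra \emph{unit leaf}. The other vertices are black and at least trivalent. The degree is
\[|\Gamma|=\sum_{\text{black}}(\val-3)+\sum_{\text{white}}(\val-1).\]
These graphs span a finite dimensional complex $(\cG_{g,k,l},\partial)$.

A graph acts by a map $\rho(\Gamma):L^{\otimes k}\to L^{\otimes l}$. The initial letter of the $i$-th word is put on the $i$-th input leaf. Its other letters are distributed, in order and in all possible ways, over the corners of the $i$-th boundary cycle. Black vertices carry the tensors $\langle m(\cdots),\cdot\rangle$, edges carry the inverse pairing, and unit leaves carry $\bone$. The output words are read around the white vertices. We use the following facts from~\cite{Cos1,KS,WW}, in the form used in~\cite{CCT,CT}.
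\begin{enumerate}
\item[(G1)] The maps $\rho$ are chain maps and take sewing of graphs to composition. The Connes operator $B$ and the Mukai pairing are given by graphs of types $(0,1,1)$ and $(0,2,0)$, of degrees $1$ and $0$. The Mukai pairing is symmetric and $B$ is self-adjoint.
\item[(G2)] Let $n=k+l$ and $2g-2+n>0$. Then $\cG_{g,k,l}$ is a model for chains on the moduli space of curves with $n$ framed points, and sewing with $B$ gives the rotations $B_1,\dots,B_n$ of the framings. In particular, the equivariant complex $(\cG_{g,k,l}[u_1^{-1},\dots,u_n^{-1}],\partial+\sum u_iB_i)$ computes $H_\bullet(M_{g,n};\bbC)$.
\end{enumerate}
Let $Y\in\cG_{0,1,2}$ consist of one trivalent black vertex, joined to the input leaf and to two univalent white vertices. Both $Y$ and its transpose represent the class of a point. By unitality,
\begin{equation}\label{eq:counit}(\tr\otimes\id)\rho(Y)=\id.\end{equation}

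\subsection{The definition of CEI}\label{ss:def}
Put $\psi=-u$, and let $V=L((\psi))$ with differential $\eth=b+uB$. Let $\pi_\pm$ be the projections onto the summands $V_+=L[[\psi]]$ and $V_-=\psi^{-1}L[\psi^{-1}]$. For $v=\sum v_i\psi^i$ and $w=\sum w_j\psi^j$ set
\[(v,w)=\sum_{i,j}(-1)^i\langle v_i,w_j\rangle_\Muk\,\psi^{i+j},\]
and let $\omega(v,w)$ be the coefficient of $\psi^{-1}$ in $(v,w)$. The form $\omega$ is a skew chain map, and both $V_\pm$ are isotropic. Let $W$ be the dg Weyl algebra of $V$, with relations $[v,w]=\omega(v,w)$. Symmetrization identifies $W$ with $\Sym V$. The Fock module is $\cF=W/WV_+\cong\Sym V_-$. We tacitly extend Weyl algebras and their modules to power series in $\lambda$.

Let $U=V_+[1]$, with elements $\sigma p$ for $p\in V_+$. The twisted sewing map is $\Theta=\sigma\pi_+\eth:V_-\to U$. Each $q\in V_-$ defines a functional $\iota_q(\sigma p)=\omega(p,q)$ on $U$. The DGLA of~\cite{CCT,CT} is
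\[\hh=\bigoplus_{k\ge1,\,l\ge0}\Hom^{c}(\Sym^kU,\Sym^lV_-)[[\lambda]],\]
where $\Hom^c$ denotes maps that vanish on high powers of $\psi$. Its differential is $\eth+\iota+\Delta$. Here $\iota$ turns an output $q$ into the input $\iota_q$, and $\Delta$ contracts two outputs $q,q'$ to $\iota_q(\Theta q')$. Its bracket is the commutator of the operation that sews one or more outputs to inputs through $\Theta$.

The string vertices~\cite[Theorem 5.9]{CT} are equivariant chains of graphs, independent of $A$. The one of type $(g,k,l)$ has degree $6g-7+3k+2l$. Under $\rho$ they give a Maurer-Cartan element
\begin{equation}\label{eq:beta}
\hb=\sum_{2g-2+k+l>0}\lambda^{2g-2+k+l}\,\hb_{g,k,l}\in\hh,\qquad
\hb_{0,1,2}(\sigma p)=\tfrac12(\psi^{-1}\otimes\psi^{-1})\rho(Y)(p_0).
\end{equation}

To extract invariants one assumes:
\begin{enumerate}
\item[$(\dagger)$] $R$ is concentrated in degree zero. The complex $(L,b)$ is homotopy equivalent to its homology $H$, which is free of finite rank with perfect Mukai pairing. A splitting is given, that is, a graded section of $H(V_+)\to H$ that carries the Mukai pairing to $(\,,)$.
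\end{enumerate}
The splitting identifies $HP:=H(V)$ with $H((\psi))=H_+\oplus H_-$, and $H(\cF)$ with $\Sym H_-$. The Weyl algebra $W(HP)$ acts on $H(\cF)$ through $W(HP)\to H(W)$. Elements of $H_-$ act by multiplication, and $p\in H_+$ acts by the derivation $\partial_p=\omega(p,\cdot)$. The Calabi-Yau class $\Omega\in H_+$ is determined by
\begin{equation}\label{eq:Omega}\omega(\Omega,v)=\tr(v_{-1})\qquad\text{for all cycles }v\in V.\end{equation}

Under $(\dagger)$, the map $\iota$ is a quasi-isomorphism from the DGLA $\Sym^{\ge1}V_-$ of the quantum master equation to $\hh$~\cite[Theorem B]{CCT}. (The proof uses only the exactness of the Koszul complex of $H_-$, so it applies over $R$.) Hence $\hb$ is gauge equivalent to $\iota\beta$ for some $\beta\in\lambda\Sym^{\ge1}V_-$ such that $e^\beta$ is a cycle of $\cF$. Following~\cite[Definition 6.12]{CT}, the potential and the CEI are defined by
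\[Z=[e^\beta]\in\Sym H_-,\qquad F=\log Z,\qquad \partial_{p_1}\cdots\partial_{p_n}F\big|_0=\sum_g\lambda^{2g-2+n}\langle p_1,\dots,p_n\rangle_g\quad(n\ge1).\]
Unstable invariants are zero. The construction commutes with base change. By~\cite[Theorem 9.1]{CT}, these are the invariants computed by the graph sum used in~\cite{ST}.

\begin{remark}
We have set $\hbar=1$, since $\lambda$ and $n$ determine the genus. The convention $\psi=-u$ is that of~\cite{ST}; its relation to the signs of~\cite{CT} is spelled out in~\cite[Section 2]{HY}. The convention $\psi=u$ amounts to replacing $B$ by $-B$, and the arguments below apply to it as well.
\end{remark}

\subsection{String vertices as a differential}\label{ss:koszul}
Let $K=W\otimes\Sym U$ be the Koszul complex of the isotropic subcomplex $V_+$, acting on $W$ by right multiplication. It is a dg left $W$-module, whose differential $d_0$ satisfies $d_0(\sigma p)=-p-\sigma\eth p$. The projection $K\to\cF$ is a quasi-isomorphism. Indeed, after filtering by tensor length it becomes $\Sym(V\oplus U)\to\Sym V_-$, and $V_+\oplus U$ is the cone of an identity map.

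A \emph{symbol} $f:\Sym^kU\to\Sym^l(V\oplus U)$ defines a $W$-linear operator on $K$:
\[\Op(f)(w\,\sigma p_1\cdots\sigma p_n)=\sum_{|I|=k}\pm\,w\cdot f(\sigma p_I)\cdot\sigma p_{I^c}.\]
A sum of symbols is determined by its operator, as one sees by evaluating on $\Sym^kU$ for $k=0,1,\dots$ in turn. Operators compose by \emph{Wick's rule}: the symbol of $\Op(f)\Op(f')$ is the sum over all ways of feeding some $U$-outputs of $f'$ into inputs of $f$, and of contracting some $V$-outputs of $f'$ with $V$-outputs of $f$ by $\frac12\omega$. In a commutator, the terms in which $f$ and $f'$ are not joined cancel.

We view elements of $\hh$ and of $\Sym V_-$ as symbols through the embedding $V_-\to V\oplus U$, $q\mapsto q+\Theta q$.

\begin{Proposition}\label{prop:K}
For every cyclic algebra, $d:=d_0+\Op(\hb)$ is a differential on $K$, and $d(1)=0$. Under $(\dagger)$ there is a $W$-linear quasi-isomorphism $(K,d)\to\cF$ that sends $1$ to $e^\beta$.
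\end{Proposition}

\begin{proof}
The operators $\hat q=\Op(q+\Theta q)$ commute with each other because $V_-$ is isotropic. For $p\in V_+$, $q\in V_-$ and a functional $f$ on $U$, the definitions give
\[[d_0,\Op(q)]=\Op(\eth q+\iota_q),\qquad[d_0,\Op(\sigma p)]=-\Op(p+\sigma\eth p),\qquad[\Op(f),\hat q]=f(\Theta q).\]
Since $\eth\pi_+\eth q=-\pi_+\eth\pi_-\eth q$, the first two identities add up to
\[[d_0,\hat q]=\widehat{\pi_-\eth q}+\Op(\iota_q).\]
An element of $\hh$ acts by contracting inputs and then applying operators $\hat q$. In a product of two such operators, moving the contractions to the right produces the sewings through $\Theta$. In the commutator with $d_0$ we obtain $\eth+\iota$, and moving $\Op(\iota_q)$ to the right produces $\Delta$. Thus $\Op$ is a DGLA morphism on $\hh$, and $d^2=0$. Every element of $\hh$ has an input, so $d(1)=0$.

The same relations give $e^{-\Op\beta}\,d_0\,e^{\Op\beta}=d_0+\Op(\iota\beta)+\Op(E)$ for some $E\in\Sym V_-$. Applying this to $1$ shows that $e^\beta E$ is the differential of $e^\beta$ in $\cF$. Hence $E=0$. A gauge equivalence from $\hb$ to $\iota\beta$ acts on $K$ by an isomorphism fixing $1$. Follow it by $e^{\Op\beta}$ and by the projection to $\cF$.
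\end{proof}

\section{Flatness of the annihilator}\label{sec:flat}

\subsection{Variations}
A \emph{variation} of a cyclic algebra is a pair $(X,c)$, where $X$ is a degree zero derivation of $R$ commuting with $d_R$, and $c\in\bbC$. Let $X$ act on $V$ and on $m$ through their coefficients. For the Hochschild cocycle $\varphi=Xm$, Getzler's operators are
\begin{align*}
b\{\varphi\}(a_0|a_1\cdots a_r)&=\sum\pm\, m(a_{j+1},\dots,\varphi(\cdots),\dots,a_0,\dots,a_i)|a_{i+1}\cdots a_j,\\
B\{\varphi\}(a_0|a_1\cdots a_r)&=\sum\pm\,\bone|a_{j+1}\cdots\varphi(\cdots)\cdots a_r\,a_0\cdots a_j.
\end{align*}
By his Cartan homotopy formula, $X-B\{\varphi\}-u^{-1}b\{\varphi\}$ commutes with $\eth$. The connection it induces on homology does not depend on the frame of $A$~\cite{Get,She}. We add $c\psi^{-1}$ to it, and put
\[\nabla=X+\theta+\psi^{-1}\eta,\qquad\theta=-B\{\varphi\},\qquad\eta=b\{\varphi\}+c.\]

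Apply the functional $a_0|a_1\cdots a_r\mapsto X\langle m(a_1,\dots,a_r),a_0\rangle$ at one white vertex of $Y$. This inserts $\varphi(\cdots)$ into the black vertex. With the appropriate numbering of the two white vertices, the result is $b\{\varphi\}$ up to an overall sign. Absorb this sign in the functional and add $c\tr$. By~\eqref{eq:counit}, which also holds for the transpose of $Y$, we obtain a chain map $\zeta:L\to R$ with
\begin{equation}\label{eq:eta}\eta=(\id\otimes\zeta)\rho(Y),\qquad\tr\circ\,\eta=\zeta.\end{equation}
Since the unit and the pairing are constant, $\zeta$ kills the words $\bone|a_1\cdots a_r$ with $r\ge1$. In particular $\zeta B=0$. So $\zeta(v):=\zeta(v_{-1})$ is a chain map $V\to R$, and it vanishes on $V_+$.

\begin{Theorem}\label{thm:flat}
Assume $(\dagger)$ and let $(X,c)$ be a variation. Let $N$ be the derivation of $W(HP)$ that acts by $\lambda X$ on $R$ and by
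\[N(v)=\lambda\nabla v+\omega(\psi\nabla\Omega,v)\]
on $v\in HP$. If $xZ=0$, then $N(x)Z=0$.
\end{Theorem}

Until the last step of the proof we consider all cyclic algebras and all variations, without assuming $(\dagger)$.

\subsection{Graphs with a special vertex}
Let $2g-1+k+l>0$, and call the last white vertex of a graph of type $(g,k,l+1)$ the vertex $Q$. Write $\cG_{g,k,l+1}=\cG'\oplus\cG''$, where $\cG''$ is spanned by the graphs with a unit leaf at $Q$ and $\cG'$ by the others. Inserting a unit leaf before the marked half-edge identifies $\cG'$ with $\cG''$. Let $\tau$ move the marking at $Q$ by one step. As in the Hochschild complex, the component $\cG''\to\cG'$ of $\partial$ is $1-\tau$, and the circle operator at $Q$ is $\sum_{0\le i<\val Q}\tau^i:\cG'\to\cG''$. Thus
\[\cG^Q_{g,k,l}:=\cG_{g,k,l+1}/(\cG''+\partial\cG'')=\cG'/(1-\tau)\]
is spanned by graphs with no marking at $Q$. Sewing at the other legs preserves $\cG''$, so it descends to $\cG^Q$.

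Applying $\zeta$ at $Q$ defines operations $\rho^\zeta(\Gamma):L^{\otimes k}\to L^{\otimes l}$ for $\Gamma\in\cG^Q_{g,k,l}$. The following operations have this form, with graphs that depend neither on $A$ nor on the variation.
\begin{itemize}
\item The operator $\eta$ is given by $Y$, of degree $0$.
\item The operator $\theta$ is given by a graph of degree $2$. It has one ordinary white vertex, carrying a unit leaf, an edge to a univalent $Q$, and the input leaf.
\item The derivative $[X,\rho(\Gamma)]$ is given, by the Leibniz rule, by the sum of all ways of turning one black vertex of $\Gamma$ into $Q$. This sum has degree $|\Gamma|+2$.
\end{itemize}
The summand $c\tr$ of $\zeta$ does not contribute to the last two. In the second it puts a unit in a non-initial position, and in the third $Q$ is at least trivalent.

\begin{Lemma}\label{lem:homology}
The equivariant complex of $\cG^Q_{g,k,l}$ for its $k+l$ circles computes $H_\bullet(M_{g,k+l+1};\bbC)$. The homology of $\cG^Q_{0,2,0}$ is free over the exterior algebra $\Lambda[B_1,B_2]$.
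\end{Lemma}

\begin{proof}
The equivariant complex of $\cG_{g,k,l+1}$ for the circle at $Q$ is a cyclic bicomplex whose rows alternate between $1-\tau$ and $\sum\tau^i$. In characteristic zero each row resolves its coinvariants, as in~\cite[Theorem 2.1.5]{Lod}. So the projection to $\cG^Q_{g,k,l}$ is a quasi-isomorphism. Both claims now follow from (G2), since the space of framed three-pointed spheres is homotopy equivalent to the torus of framings.
\end{proof}

\begin{Lemma}\label{lem:faithful}
If $x\in\cG^Q_{g,k,l}$ satisfies $\rho^\zeta(x)=0$ for all cyclic algebras and variations, then $x=0$.
\end{Lemma}

\begin{proof}
Suppose $x\ne0$, and choose a graph $\Gamma$ in $x$ with the largest number of black vertices. Attach two extra legs at a corner of $Q$ to get $\Gamma^+$, so that $Q$ has valence at least three. Let $A_0$ have a basis, closed under duality, that contains $\bone$, its dual $\bone^\vee$, and a different further vector for each half-edge of $\Gamma^+$ other than the unit leaves. Two of these labels are dual exactly when they form an edge.

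Give $A_0$ the Frobenius structure whose cubic tensor vanishes unless an argument is $\bone$. Add to it generic structure constants $\mu_w$, one for each cyclic word $w$ of length at least three in the basis vectors other than $\bone$. Let $R$ be the free graded commutative algebra on symbols $X^j\mu_w$, $j\ge0$. Define $d_R\mu_w$ by the $A_\infty$ relations; this is the Chevalley-Eilenberg differential of the DGLA of normalized cyclic cochains. Extend $d_R$ by $[d_R,X]=0$. We obtain a cyclic algebra with a variation $(X,0)$.

Evaluate $\rho^\zeta(x)$ on the input words spelled by the legs of $\Gamma^+$. Consider the coefficient of the output words of $\Gamma^+$, and in it the monomial $X\mu_{w(Q)}\prod_{v\text{ black}}\mu_{w(v)}$, where $w(v)$ is the word around $v$. In a graph of $x$ that contributes to this monomial, every black vertex supplies a factor $\mu$, by maximality. Each label occurs exactly once and $\bone^\vee$ does not occur. So the monomial and the words determine the vertices, cyclic orders, markings, edges and legs, and the graph is $\Gamma$. A connected ribbon graph with a numbered leaf has no automorphisms, so $\Gamma$ contributes exactly once. Hence $\rho^\zeta(x)\neq0$.
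\end{proof}

Let $\xi$ be an odd variable, and give $R[\xi]$ the differential $d_R+\xi\lambda X$.

\begin{Lemma}\label{lem:omega}
There is a skew pairing $\omega_1$ on $V$ such that $\widetilde\omega=\omega+\xi\lambda\omega_1$ is a chain map for the differential $\eth+\xi\lambda\nabla$ on $V[\xi]$. It is the residue of a sesquilinear pairing given by a fixed element of degree $3$ in $\cG^Q_{0,2,0}[\psi^{\pm1}]$, where $\psi$ has degree $-2$. In particular, $\omega$ is flat on $HP$.
\end{Lemma}

\begin{proof}
The sesquilinear pairing $X(v,w)-(\nabla v,w)-(v,\nabla w)$ is a chain map. By the list above, it is given by an element of degree $2$ in the complex
\[\big(\cG^Q_{0,2,0}[\psi^{\pm1}],\ \partial\pm\psi(B_1-B_2)\big).\]
This element is a cycle by Lemma~\ref{lem:faithful}. The complex is acyclic, because $\cG^Q_{0,2,0}$ is finite dimensional and $B_1-B_2$ is exact on its homology by Lemma~\ref{lem:homology}. Choose a primitive. The skew part of its residue is $\omega_1$, up to sign.
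\end{proof}

\subsection{The obstruction complex}
Label each input of a graph by some $\psi^i$ with $i\ge0$, meaning that it reads that coefficient of an element of $U$. Label each output other than $Q$ either by $\psi^j$ with $j\in\mathbb Z$, or by $\sigma\psi^j$ with $j\ge0$, meaning that it lands in that coefficient of $V$ or of $U$. Let $\epsilon\in\{0,1\}$ be the number of vertices $Q$. A labeled graph of type $(g,k,l)$ defines a symbol. We always multiply this symbol by $\lambda$ raised to the \emph{weight} $2g-2+k+l+\epsilon$. Put
\begin{align*}
e&=|\Gamma|+\sum_{\text{inputs}}2i-\sum_{\text{outputs}}(2j+2)+\#\{\text{outputs in }U\},\\
\deg&=e-(6g-6+3k+2l+2\epsilon).
\end{align*}
If all outputs lie in $V_-$, then $e$ is the degree in the equivariant complex. Hence $\hb$ has $\deg=-1$. So does the Koszul symbol $\kappa:\sigma p\mapsto-p$.

Feeding an output into an input raises both $e$ and the expression in parentheses by $1$. Contracting two outputs by $\omega$ raises both by $2$. So $\deg$ is additive under Wick's rule, as is the weight. Applying $\zeta$ or $\nabla$ at a leg, or $X$ to the coefficients, preserves $\deg$. Contracting by $\omega_1$ in place of $\omega$ raises $\deg$ by one.

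Let $\fm_{g,k,l}$ consist of finite sums of labeled elements of $\cG^Q_{g,k,l}$, modulo permutations of inputs and of outputs with their Koszul signs. Let
\[\fm=\prod_{k\ge1,\ 2g-1+k+l>0}\fm_{g,k,l}.\]
The operator $\Op(x)$ determines the symbol of each type in $x\in\fm$, the genus being read from the power of $\lambda$. By Lemma~\ref{lem:faithful}, $x$ therefore vanishes if $\Op(x)=0$ for all cyclic algebras and variations. By Wick's rule there is a map $\delta:\fm\to\fm$ of degree $-1$ such that
\[\Op(\delta x)=[d,\Op(x)],\]
and it follows that $\delta^2=0$.

For a cocycle $x$ of degree $-1$, project the output of $x_{0,1,1}$ to $V_-$. The result has $e=0$. We call its class in $H_0(M_{0,3})=\bbC$ the \emph{leading class} of $x$.

\begin{Lemma}\label{lem:vanishing}
A cocycle of degree $-1$ in $\fm$ with zero leading class is exact.
\end{Lemma}

\begin{proof}
Write $\delta=\delta_0+\delta'$, where $\delta_0$ preserves the type. It is induced by $\partial$, by the differential of $U$ at the inputs, and by that of the cone $V\oplus U$ at the outputs. Each term of $\delta'$ either involves $\hb$ and raises the weight, or contracts the output of $\kappa$ with another output, which preserves the weight and lowers $l$. Order the types by increasing weight and then by decreasing $l$. There are finitely many types of each weight. If the first nonzero components of a cocycle are $\delta_0$-exact, they can be removed by subtracting a coboundary, and this process converges in the product.

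It remains to compute the homology of $(\fm_{g,k,l},\delta_0)$ in degree $-1$. At each output, the labels in $V_+\oplus U$ span the cone of an identity map. So projecting all outputs to $V_-$ is a quasi-isomorphism. By Lemma~\ref{lem:homology}, the homology in degree $-1$ is thus a quotient of
\[H_{(6g-6+2n)+(k-1)}(M_{g,n};\bbC),\qquad n=k+l+1.\]
Unless $(g,n)=(0,3)$, the orbifold $M_{g,n}$ is connected and noncompact of real dimension $6g-6+2n$, so this group is zero. For $(g,n)=(0,3)$ it is zero unless $k=1$. Only the type $(0,1,1)$ is left. It comes first in our order, and there the hypothesis applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}
Let $\widetilde W$ be the Weyl algebra of $(V[\xi],\widetilde\omega)$ over $R[\xi]$. By Lemma~\ref{lem:omega}, and since $\nabla$ and $\zeta$ are chain maps, the formula
\[v\longmapsto\eth v+\xi\big(\lambda\nabla v+\zeta(v)\big)\]
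defines a differential on $\widetilde W$. This makes $\widetilde W$ a square-zero extension of the dg algebra $W$ by $\xi W$. We shall lift $(K,d)$, together with its cycle $1$, to a dg $\widetilde W$-module.

\smallskip
\emph{Step 1: a first lift.} Let $\widetilde K=\widetilde W\otimes\Sym U\cong\Sym(V\oplus U)[\xi]$. Extend the differential of $\widetilde W$ to an operator $\widetilde\eth$ on $\widetilde K$ by the Leibniz rule and $\sigma p\mapsto-\sigma\pi_+(\eth+\xi\lambda\nabla)p$. Put
\[\widetilde d=\widetilde\eth+\Op(\kappa+\hb),\]
where $\Op$ now uses the product of $\widetilde W$. This operator satisfies the Leibniz rule over $\widetilde W$, kills $1$, and reduces to $d$ modulo $\xi$. Its square
\[\widetilde d^{\,2}=\widetilde\eth^2+[\widetilde\eth,\Op(\kappa)]+[\widetilde\eth,\Op(\hb)]+\Op(\kappa+\hb)^2\]
is therefore a multiple of $\xi$. The coefficients of $\xi$ in the four summands have the following symbols:
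\begin{enumerate}
\item $\sigma p\mapsto\pm\lambda\Theta\pi_-\nabla p$;
\item $\sigma p\mapsto-\lambda\pi_-\nabla p=-\lambda\psi^{-1}\eta(p_0)$;
\item the terms obtained from $\hb$ by applying $\zeta$ at an output, $\lambda(\theta+\psi^{-1}\eta)$ at a leg, or $\lambda X$ to the coefficients;
\item the terms of Wick's rule in which one contraction uses $\lambda\omega_1$.
\end{enumerate}
All of these are given by connected labeled graphs of degree $-1$, with one vertex $Q$ and at least one input. There are finitely many of each weight, and they depend neither on $A$ nor on the variation. Thus $\widetilde d^{\,2}=\xi\Op(o)$ for a fixed $o\in\fm$ of degree $-1$.

\smallskip
\emph{Step 2: correcting the lift.} The identity $[\widetilde d,\widetilde d^{\,2}]=0$ says that $[d,\Op(o)]=0$. It holds for all cyclic algebras and variations, so $\delta o=0$.

Only two terms of $o$ have type $(0,1,1)$ and output in $V_-$. They are the term (2), and $\zeta$ applied to $\hb_{0,1,2}$. By~\eqref{eq:beta} and~\eqref{eq:eta}, their sum is
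\[\sigma p\longmapsto\lambda\psi^{-1}\Big(-\id\otimes\zeta+\tfrac12(\id\otimes\zeta+\zeta\otimes\id)\Big)\rho(Y)(p_0).\]
This is half the difference between the transpose of $Y$ and $Y$, so the leading class of $o$ is zero. By Lemma~\ref{lem:vanishing}, $o=\delta\gamma$ for some $\gamma\in\fm$ of degree $0$. Then
\[\big(\widetilde d+\xi\Op(\gamma)\big)^2=\xi\Op(o)-\xi[d,\Op(\gamma)]=0.\]
Every term of $\gamma$ has an input, so this corrected differential still kills $1$.

\smallskip
\emph{Step 3: passing to homology.} The map $w\mapsto w\cdot1$ is now a morphism between the exact sequences of complexes
\[0\to\xi W\to\widetilde W\to W\to0\qquad\text{and}\qquad0\to\xi K\to\widetilde K\to K\to0.\]
So the connecting homomorphism of the first sequence preserves the kernel of $H(W)\to H(K,d)$. Under $(\dagger)$, this kernel is the annihilator of $Z$ by Proposition~\ref{prop:K}. The connecting homomorphism is a derivation of $H(W)$. It acts by $\lambda X$ on $R$ and by $v\mapsto\lambda\nabla v+\zeta(v)$ on $HP$.

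It remains to identify $\zeta$ on a cycle $v$. By~\eqref{eq:Omega}, $\tr(v_{-2})=\omega(\Omega,\psi v)=-\omega(\psi\Omega,v)$. Since $\tr\circ\,\theta=0$ and $\tr\circ\,\eta=\zeta$, we have $\tr((\nabla v)_{-2})=X\tr(v_{-2})+\zeta(v)$. By flatness of $\omega$,
\[\zeta(v)=X\omega(\psi\Omega,v)-\omega(\psi\Omega,\nabla v)=\omega(\psi\nabla\Omega,v).\]
Thus $W(HP)\to H(W)$ intertwines $N$ with the connecting homomorphism, which proves the theorem.\qed

\section{The string, dilaton and divisor equations}\label{sec:eq}

Assume $(\dagger)$ and fix a variation. The off-diagonal blocks of $\nabla$ on $H_+\oplus H_-$ are $R$-linear, and they have finite rank because the splitting is graded. Since $\omega$ is flat, they are given by symmetric tensors $P=\sum P'\otimes P''\in H_+\otimes H_+$ and $S\in\Sym^2H_-$:
\[\pi_+\nabla x=\sum P'\,\omega(P'',x)\quad(x\in H_-),\qquad\pi_-\nabla p=-\partial_pS\quad(p\in H_+).\]

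\begin{Proposition}\label{prop:master}
Let $p=(p_1,\dots,p_n)$ be elements of $H_+$, with $n\ge1$ and $2g-2+n>0$. Then
\begin{equation}\label{eq:master}
\begin{split}
&\langle\psi\nabla\Omega,p\rangle_g+X\langle p\rangle_g-\sum_{i=1}^n\langle p_1,\dots,\pi_+\nabla p_i,\dots,p_n\rangle_g\\
&\qquad+\frac12\sum\Big(\langle P',P'',p\rangle_{g-1}+\sum_{r=0}^g\ \sum_{I\subset\{1,\dots,n\}}\langle P',p_I\rangle_r\langle P'',p_{I^c}\rangle_{g-r}\Big)=0.
\end{split}
\end{equation}
\end{Proposition}

\begin{proof}
Let $\nabla^-$ be the derivation of $\Sym H_-$ that extends $X$ and $\pi_-\nabla$. Flatness of $\omega$ gives $[\nabla^-,\partial_v]=\partial_{\pi_+\nabla v}$ for $v\in H_+$. Checking on $R$, $H_+$ and $H_-$, we see that the operator
\[\widehat N=\partial_{\psi\nabla\Omega}+\lambda\Big(\nabla^-+S+\frac12\sum\partial_{P'}\partial_{P''}\Big)\]
satisfies $[\widehat N,x]=N(x)$ for all $x\in W(HP)$.

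For $v\in H_+$, the element $x=v-\partial_vF$ annihilates $Z$. By Theorem~\ref{thm:flat},
\[x\widehat NZ=\widehat NxZ-N(x)Z=0,\]
which says that $\partial_v(Z^{-1}\widehat NZ)=0$. Hence
\[Z^{-1}\widehat NZ=\partial_{\psi\nabla\Omega}F+\lambda\Big(\nabla^-F+S+\frac12\sum\big(\partial_{P'}\partial_{P''}F+\partial_{P'}F\,\partial_{P''}F\big)\Big)\]
lies in $R[[\lambda]]$. Apply $\partial_{p_1}\cdots\partial_{p_n}$, evaluate at $0$, and take the coefficient of $\lambda^{2g-1+n}$. The term $S$ contributes only for $(g,n)=(0,2)$, which is excluded.
\end{proof}

When $c=0$ and $P=0$, Equation~\eqref{eq:master} is the divisor equation of~\cite{ST}.

\begin{Corollary}
For $p$, $g$ and $n$ as above,
\begin{align}
\langle\Omega,p\rangle_g&=\sum_{i=1}^n\langle p_1,\dots,\pi_+(\psi^{-1}p_i),\dots,p_n\rangle_g,\label{eq:string}\\
\langle\psi\Omega,p\rangle_g&=(2g-2+n)\langle p\rangle_g.\label{eq:dilaton}
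\end{align}
\end{Corollary}

\begin{proof}
The string equation~\eqref{eq:string} is the case $(X,c)=(0,1)$, where $\nabla=\psi^{-1}$ and $P=0$.

For the dilaton equation~\eqref{eq:dilaton}, extend scalars to $R[t^{\pm1}]$ and multiply the cyclic pairing by $t$. The unit and the pairing become constant again if we divide the basis vectors of cohomological degree at least $2$ by $t$. The operation $\rho(\Gamma)$ is multiplied by
\[t^{\#\text{black vertices}-\#\text{edges}}=t^{2-2g-k-l}.\]
So $\eth$ and $\omega$ are unchanged, while $\lambda$ is replaced by $\lambda/t$ in $\hb$. The new invariants are therefore $t^{2-2g-n}\langle p\rangle_g$, and the new Calabi-Yau class is $t\Omega$. Take the variation $(t\partial_t,0)$. In the original frame $m$ does not depend on $t$, so the classes defined over $R$ are flat and $P=0$. Equation~\eqref{eq:master} at $t=1$ is~\eqref{eq:dilaton}.
\end{proof}

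\begin{Corollary}
For $g\ge2$, the function $F_g=\langle\psi\Omega\rangle_g/(2g-2)$ satisfies
\begin{equation}\label{eq:zero}
\langle\psi\nabla\Omega\rangle_g+XF_g+\frac12\sum\Big(\langle P',P''\rangle_{g-1}+\sum_{r=1}^{g-1}\langle P'\rangle_r\langle P''\rangle_{g-r}\Big)=0.
\end{equation}
\end{Corollary}

\begin{proof}
Take $n=1$ and $p_1=\psi\Omega$ in~\eqref{eq:master}, so that $\pi_+\nabla p_1=\psi\nabla\Omega$. The products with $r=0$ or $r=g$ have an unstable factor and vanish. Remove the insertion $\psi\Omega$ by~\eqref{eq:dilaton}. The four kinds of terms in~\eqref{eq:zero} then appear with the factors
\[(2g-1)-1,\qquad 2g-2,\qquad 2(g-1),\qquad(2r-1)+(2g-2r-1),\]
all equal to $2g-2$.
\end{proof}

\section{The holomorphic anomaly equation}\label{sec:hae}

\subsection{Families and Hodge structures}\label{ss:family}
We return to the family $\fX\to M$. The statement is local, so we may assume that $M$ is affine and that $\Omega$ trivializes $\bbL$. We use the same foundations as~\cite{ST}.
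\begin{enumerate}
\item[(F1)] \emph{The definition in families}~\cite[Section 7.1]{ST}. The invariants of $(\fX/M,\Omega)$ are those of a cyclic algebra over $\mathcal O(M)$ with Calabi-Yau class $\Omega$. This algebra is a minimal model of the endomorphisms of a generator, made cyclic by the Darboux theorem of~\cite{KS,AT}. Its Hochschild homology is locally free by the Hochschild-Kostant-Rosenberg theorem, and its Mukai pairing is perfect~\cite{Shk}.
\item[(F2)] \emph{The comparison theorem}~\cite{Tu1}. Odd periodic cyclic homology, with its Hodge filtration, Getzler connection, pairing and rational structure, is isomorphic to the variation of Hodge structures $\cH^3$. The Blanc-To\"en splitting corresponds to the Hodge decomposition.
\item[(F3)] \emph{The grading}~\cite[Appendix A]{CT}. CEI are homogeneous. In dimension three this implies that $\langle\alpha\rangle_g=0$ for $\alpha\in HH_j$ unless $j=1$. In particular, $\langle\Omega\rangle_g=0$.
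\end{enumerate}

The ring $\mathcal O(M)$ has finite global dimension. So a complex of projective modules with projective homology is homotopy equivalent to its homology. Hence $(\dagger)$ holds after base change to the ring $R$ of smooth functions on a coordinate ball, with the Blanc-To\"en splitting. Every complex vector field $X$ on the ball defines a variation $(X,0)$.

The fibers are simply connected, so the even Hochschild homology is $HH_0$. For degree reasons it does not contribute to $P$. On the odd part, the splitting gives
\[\cH^{3,0}\oplus\cH^{2,1}\oplus\cH^{1,2}\oplus\cH^{0,3}=u\,HH_3\oplus HH_1\oplus u^{-1}HH_{-1}\oplus u^{-2}HH_{-3}.\]
Identifying $\cH^{p,q}$ with $HH_{p-q}$ in this way, (F2) reads
\begin{equation}\label{eq:GM}
\nabla_{\partial_i}=D_i-\psi^{-1}C_i,\qquad\nabla_{\db_i}=\overline D_{\bar i}-\psi\,\Cb_{\bar i}.
\end{equation}

\subsection{The holomorphic directions}

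\begin{Lemma}\label{lem:cov}
For all $g\ge1$,
\[D_jF_g^{\fX/M}=\langle f_j\rangle_g\,\Omega^{2g-2},\qquad D_iD_jF_g^{\fX/M}=\langle f_i,f_j\rangle_g\,\Omega^{2g-2}.\]
\end{Lemma}

\begin{proof}
Take $X=\partial_i$ and write $D_i\Omega=a_i\Omega$. By~\eqref{eq:GM}, $P=0$ and $\psi\nabla\Omega=a_i\psi\Omega-f_i$. For $g\ge2$, Equation~\eqref{eq:zero} becomes
\[\langle f_i\rangle_g=\partial_iF_g+(2g-2)a_iF_g,\]
which is the first formula. For $g=1$ that formula is a definition.

Let $\Gamma_{ij}^k$ be the Christoffel symbols of $D$ on $T_M$, so that $\pi_+\nabla f_j=D_if_j=a_if_j+\sum_k\Gamma^k_{ij}f_k$. Equations~\eqref{eq:master} and~\eqref{eq:dilaton}, with the single insertion $f_j$, give
\[\langle f_i,f_j\rangle_g=\partial_i\langle f_j\rangle_g+(2g-2)a_i\langle f_j\rangle_g-\sum_k\Gamma_{ij}^k\langle f_k\rangle_g.\]
The right side is the $(i,j)$ component of the covariant derivative of $\sum_j\langle f_j\rangle_g\,dt_j\otimes\Omega^{2g-2}$.
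\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $X=\db_i$. Then $\nabla\Omega=0$ because $\Omega$ is holomorphic. By~\eqref{eq:GM}, the block $\pi_+\nabla:H_-\to H_+$ sends $\psi^{-1}y$ to $-\Cb_{\bar i}\,y$ and kills the lower powers of $\psi$. Now $\Cb_{\bar i}$ maps $HH_j$ to $HH_{j+2}$, and $HH_3$ is spanned by $\Omega$. Together with~\eqref{eq:Cbar} and the symmetry of $P$, this gives
\[P=-\sum_{j,k}\Cb^{jk}_{\bar i}\,f_j\otimes f_k+\Omega\otimes y_i+y_i\otimes\Omega\]
for some $y_i\in HH_{-1}$. The last two terms do not contribute to~\eqref{eq:zero}, since $\langle\Omega,y_i\rangle_{g-1}=0$ by~\eqref{eq:string} and $\langle\Omega\rangle_r=0$ by (F3). Therefore
\[\db_iF_g=\frac12\sum_{j,k}\Cb^{jk}_{\bar i}\Big(\langle f_j,f_k\rangle_{g-1}+\sum_{r=1}^{g-1}\langle f_j\rangle_r\langle f_k\rangle_{g-r}\Big).\]
Multiply by the holomorphic section $\Omega^{2g-2}$ and apply Lemma~\ref{lem:cov}.\qed

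\end{document}
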